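\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\kq}{\ensuremath{k_{T,q}}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\len}{\mathit{len}}
\newcommand{\link}{\mathit{link}}
\newcommand{\low}{\mathit{low}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}

\title{Compact q-gram Profiling by Naming Halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Bille, Cording, and G{\o}rtz showed how to build the q-gram profile of a string $T$ of length $N$, given by a grammar with $n$ rules, in $O(N-\alpha)$ expected time and $O(n+q+\kq)$ space. Here $N-\alpha\leq\min(N,qn)$, and $\kq$ counts the distinct q-grams of $T$. We give a simpler proof of this theorem. A greedy scan collects all substrings of $T$ of length $\lceil q/2\rceil$ in one ordinary string of length $O(q+\kq)$. A q-gram is then identified exactly by the positions of its two halves in that string, and counting takes one hash table. The proof needs no fingerprints, no collision test, no graph of q-grams, and no suffix tree of a tree.
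\end{abstract}

\section{Introduction}

A q-gram is a string of length $q$. A \emph{q-gram profile} of a string $T$ is a data structure that reports, in $O(q)$ time, how many times a given q-gram occurs in $T$. We want to build one when $T$ has length $N$ and is given as a grammar with $n$ rules. We work on a word RAM in which a word holds a character or a position of $T$, and we count space in words. There is no other restriction on the alphabet.

Goto et al.~\cite{goto11} solved the problem in $O(qn)$ time and space. They later reduced both bounds to $O(N-\alpha)$~\cite{goto12}, where the parameter $\alpha$, defined in Section~\ref{sec:slp}, measures the repetition of q-grams that the grammar makes explicit. For general alphabets these time bounds hold in expectation. Bille, Cording, and G{\o}rtz~\cite{bcg} kept the running time and lowered the space, obtaining the following result.

\begin{theorem}[Bille, Cording, and G{\o}rtz~\cite{bcg}]\label{thm:main}
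Given a grammar of size $n$ for a string $T$ of length $N$, a Las Vegas algorithm builds a q-gram profile of $T$ in $O(N-\alpha)$ expected time and $O(n+q+\kq)$ space, where $\kq\leq N-\alpha$ counts the distinct q-grams of $T$.
\end{theorem}

Their proof is the only one we know of. It builds a subgraph of the De Bruijn graph with Karp-Rabin fingerprints~\cite{rabinkarp} as node labels, unfolds this graph into a tree, and applies Shibuya's algorithm~\cite{shibuya} for the suffix tree of a tree. It then uses the suffix tree to certify that no fingerprints collide. The grammar is read with the real-time traversal structure of G\c{a}sieniec et al.~\cite{gasieniec}.

We prove Theorem~\ref{thm:main} without any of these components. The idea is to store the halves of the q-grams instead of the q-grams themselves. We read the relevant parts of $T$ from left to right in blocks of length less than $2q$. Whenever a block has a substring of length $\lceil q/2\rceil$ that is missing from a string $S$, we append the block to $S$. The first occurrence of such a substring in $T$ lies inside more than $q/2$ q-grams, and all of them are new. They pay for the block, so $|S|=O(q+\kq)$. Every q-gram is now described by two positions in $S$. The only results we use without proof are two textbook ones: the online construction of the suffix automaton of a single string, and dynamic hashing.

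Several ingredients come from earlier work. Weighting q-grams by the number of occurrences of a rule is due to Goto et al.~\cite{goto11}. Our scan of the grammar is a form of the traversal in~\cite[Section~4.4]{bcg}, phrased in terms of a partial parse tree as in Rytter~\cite{rytter}. It decompresses $O(N-\alpha)$ characters, where~\cite{goto12,bcg} decompress exactly $N-\alpha$. Naming a string by its two halves goes back to Karp, Miller, and Rosenberg~\cite{kmr}, and indexing a short string that retains all short substrings is known as kernelization~\cite{kernel}. Charging a first occurrence to the longer substrings around it was used by Raskhodnikova et al.~\cite{rrrs} for Lempel-Ziv parsings and by Kociumaka et al.~\cite{knp} for block trees. Our contribution is to combine halving with this charging argument, which is done in Section~\ref{sec:algorithm}.

\section{Preliminaries and Notation}

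As in~\cite{goto12,bcg} we take $q\geq 2$, and we assume $q\leq N$. In the remaining cases the profile is either empty or given by the occurrence counts of the terminal rules. We put $h=\lceil q/2\rceil$.

\subsection{Strings and Suffix Automata}

Positions are numbered from $0$. For $0\leq i\leq N-q$, \emph{window} $i$ is the interval of positions $i,\ldots,i+q-1$ of $T$, and it \emph{spells} the q-gram found there. A window is \emph{fresh} if no earlier window spells the same q-gram. There are exactly $\kq$ fresh windows.

All dictionaries use dynamic perfect hashing~\cite{hashing}. For keys of $O(1)$ words this gives linear space, constant worst-case lookup time, and constant expected amortized update time. We use randomness nowhere else.

The \emph{suffix automaton} of a string $S$ groups the substrings of $S$ into states according to their sets of end positions. The initial state holds the empty string. If $ua$ is a substring and $a$ is a character, a transition labelled $a$ leads from the state of $u$ to the state of $ua$. Let $\len(v)$ be the length of the longest string in state $v$. A noninitial state $v$ consists of the suffixes of that string down to some length, and $\link(v)$ denotes the state of the next shorter suffix.

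\begin{lemma}[Blumer et al.~\cite{dawg}; see also {\cite[Chapter~5]{chl}}]\label{lem:dawg}
The suffix automaton of $S$ has $O(|S|)$ states and transitions. It can be maintained, together with $\len$ and $\link$, while $S$ grows by appended characters, using $O(|S|)$ steps and dictionary operations in total. Each append creates a state for the whole new string and splits at most one old state in two.
\end{lemma}

We also store the smallest end position of each state. For the state of the whole new string this is the new position, and both parts of a split state inherit the old value.

The \emph{name} of an $h$-gram is the end position of its first occurrence in $S$, and is undefined if there is no occurrence. Distinct $h$-grams never share a name, and appending to $S$ does not change a name that is already defined. Names are found by the usual matching scan~\cite[Chapter~6]{chl}, which we recall.

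\begin{lemma}\label{lem:names}
Given the suffix automaton of $S$ and a string $B$, we can find the name of every $h$-gram of $B$, or learn that it is undefined, in $O(|B|)$ total time.
\end{lemma}
\begin{proof}
Scan $B$, keeping the length $\ell$ and the state $v$ of the longest suffix of the scanned part that occurs in $S$ and has length at most $h$. A character $a$ is processed as follows. If $\ell=h$, decrement $\ell$, and move to $\link(v)$ if now $\ell=\len(\link(v))$. Next, while $v$ is noninitial and has no transition on $a$, move to $\link(v)$ and set $\ell$ to the $\len$ value of that state. Finally, if there is a transition on $a$, follow it and increment $\ell$. The $h$-gram ending at $a$ occurs in $S$ exactly when $\ell=h$, and its name is then the smallest end position of $v$. Every link followed decreases $\ell$, and $\ell$ is incremented at most $|B|$ times.
\end{proof}

\subsection{Straight Line Programs}\label{sec:slp}

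As in~\cite{bcg}, the grammar is a straight line program. Each variable $X$ has one rule, either $X=a$ for a character $a$ or $X=YZ$ for earlier variables $Y$ and $Z$. The last variable derives $T$, and all variables are reachable from it. We write $t_X$ for the string derived from $X$, $|X|$ for its length, and $\occ(X)$ for the number of nodes labelled $X$ in the derivation tree. One pass up the grammar and one pass down compute all lengths and occurrence counts in $O(n)$ time.

Call $X$ \emph{long} if $|X|\geq q$ and \emph{short} otherwise. For a long variable $X=YZ$, the number of q-gram occurrences in $t_X$ that start in $t_Y$ and end in $t_Z$ is
\[
c(X)=\min(q-1,|Y|)+\min(q-1,|Z|)-(q-1),
\]
which lies between $1$ and $q-1$. The parameter $\alpha$ of~\cite{goto12,bcg} is defined by
\[
N-\alpha=(q-1)+K,\qquad\text{where}\quad K=\sum_{X\text{ long}}c(X).
\]

\section{Key Concepts}

This section turns the grammar into a left-to-right stream of weighted windows.

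\subsection{The Pruned Tree}

Traverse the derivation tree depth-first from left to right, but descend below a node only if its label is long and has not been met before. The nodes reached form the \emph{pruned tree}. Each long variable labels exactly one of its internal nodes, so the tree is built in $O(n)$ time and space. Its leaves partition $T$. We call a leaf long or short according to its label. A long leaf repeats the label of an earlier node that is not its ancestor, so its string also occurs entirely to its left.

The \emph{owner} of a window is the lowest node of the derivation tree that spans it. A window is \emph{kept} if its owner is an internal node of the pruned tree. Equivalently, it does not lie inside a long leaf. The \emph{weight} of a kept window is $\occ(X)$, where $X$ labels its owner.

\begin{lemma}\label{lem:kept}
Let $t$ be the number of long leaves.
\begin{enumerate}[(i)]
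\item There are $K$ kept windows. The number of occurrences of a q-gram in $T$ is the total weight of the kept windows that spell it.
\item Every fresh window is kept. In particular, $\kq\leq K\leq N-\alpha$.
\item $t(q-1)\leq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every window has one owner, and its label is long. Each of the $\occ(X)$ nodes labelled by a long variable $X$ owns $c(X)$ windows, and these spell the same sequence of q-grams at every such node. Exactly one of these nodes is internal in the pruned tree.

(ii) A window inside a long leaf has a copy further left.

(iii) A long leaf starts at a position $p\geq q$. The $q-1$ windows ending at $p,\ldots,p+q-2$ cross its left boundary, so they lie in no leaf and are kept. They end inside this leaf, so different leaves give different windows.
\end{proof}

\subsection{Prefix and Suffix Decompression}

A short variable is decompressed by plain recursion, in time proportional to its length. For a long variable we need only the two ends. The pointers used below also appear in~\cite{goto12}.

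\begin{lemma}\label{lem:ends}
After $O(n)$ preprocessing time, the first and last $q-1$ characters of any long variable can be decompressed in $O(q)$ time.
\end{lemma}
\begin{proof}
For each long $X=YZ$, store $\low(X)=X$ if $Y$ is short and $\low(X)=\low(Y)$ otherwise. Then $\low(X)$ is long, derives a prefix of $t_X$, and has a short left child. Repeat the following until at least $q-1$ characters have been written. If $X$ is short, write $t_X$. Otherwise let $\low(X)=YZ$, write $t_Y$, and replace $X$ by $Z$.

Before each round, the output followed by $t_X$ is a prefix of the original string of length at least $q$. A round with $X$ short is therefore the last one. Each round writes between $1$ and $q-1$ characters in time proportional to their number, so the total time is $O(q)$. Suffixes are symmetric.
\end{proof}

\subsection{Blocks}

Split each maximal run of consecutive kept windows into groups of $q$ consecutive windows, allowing only the last group of the run to be smaller. The substring of $T$ covered by a group is a \emph{block}. Its length is less than $2q$, and its windows are exactly those of the group. Let $B_1,\ldots,B_m$ be the blocks from left to right.

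\begin{lemma}\label{lem:blocks}
The blocks have total length $O(N-\alpha)$. They can be generated one at a time, in order and with the weights of their windows, in $O(N-\alpha)$ time and $O(n+q)$ space.
\end{lemma}
\begin{proof}
Scan the leaves of the pruned tree. At a short leaf, output its string. At a long leaf, output its first $q-1$ characters, end the current \emph{piece}, and begin a new piece with its last $q-1$ characters. This skips exactly the windows inside long leaves. Hence the windows of each of the $t+1$ pieces form a maximal run of kept windows, except that the last piece may have none. By Lemma~\ref{lem:kept}, the pieces have total length
\[
K+(t+1)(q-1)\leq 2(N-\alpha).
\]
We cut them into blocks as they are produced, using a buffer of $2q-1$ characters. There are at most $K/q+t+1$ blocks, so their total length is $K+m(q-1)\leq 3(N-\alpha)$.

The windows owned by a node come after those inside its left child and before those inside its right child. So we obtain the weights in order by listing the internal nodes of the pruned tree in inorder, and repeating $\occ(X)$ exactly $c(X)$ times for the node labelled $X$.

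By Lemma~\ref{lem:ends}, all of this takes $O(n+N-\alpha)$ time and $O(n+q)$ space. It remains to see that $n=O(N-\alpha)$. There are at most $K$ long variables. Every short variable occurs in the derivation tree of some short leaf. These trees have size linear in their total length, which is at most the total length of the pieces.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We maintain a string $S$ with its suffix automaton, and a dictionary of counters. Both are initially empty, and a missing counter is read as $0$. The \emph{halves} of a q-gram are its prefix and its suffix of length $h$. Its \emph{key} is the ordered pair of their names in $S$.

\paragraph{Building the profile.}
For each block $B=B_1,\ldots,B_m$ in turn, do the following.
\begin{enumerate}
\item If some $h$-gram of $B$ does not occur in $S$, append $B$ to $S$.
\item Compute the names of all $h$-grams of $B$. For each window of $B$, add its weight to the counter of the key of its q-gram.
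\end{enumerate}

\paragraph{Answering a query.}
Given a q-gram, compute the names of its halves. Return $0$ if either is undefined, and otherwise return the counter of its key.

\paragraph{Example.}
Let $q=3$, and let $X_1=\mathtt{a}$, $X_2=\mathtt{b}$, $X_3=X_1X_2$, $X_4=X_3X_1$, $X_5=X_4X_3$, $X_6=X_5X_4$, and $X_7=X_6X_5$, so that $T=\mathtt{abaababaabaab}$. The blocks are $\mathtt{abaab}$, $\mathtt{abab}$, and $\mathtt{baab}$, with weights $(3,2,2)$, $(1,1)$, and $(1,1)$. Only the first block is appended to $S$, and $\mathtt{ab}$, $\mathtt{ba}$, $\mathtt{aa}$ get the names $1$, $2$, $3$. The q-grams $\mathtt{aba}$, $\mathtt{baa}$, $\mathtt{aab}$, $\mathtt{bab}$ end with the counts $4$, $3$, $3$, $1$. The last of them does not occur in $S$, but it has the key $(2,1)$.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Every query is answered correctly in $O(q)$ worst-case time, and the dictionary holds $\kq$ counters.
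\end{lemma}
\begin{proof}
After step~1 all $h$-grams of $B$ occur in $S$, so the keys in step~2 are defined. They never change afterwards. A name determines its $h$-gram and the two halves cover the q-gram, so distinct q-grams have distinct keys. By Lemma~\ref{lem:kept}(i), each q-gram of $T$ thus ends with a counter of its own that equals its number of occurrences, and no other counter is created. Any other q-gram has an undefined name or a key without a counter. The query time follows from Lemma~\ref{lem:names}.
\end{proof}

\subsection{Analysis}

The space bound rests on the following lemma.

\begin{lemma}\label{lem:size}
At all times, $|S|\leq 8\kq+6q$.
\end{lemma}
\begin{proof}
Suppose that $B_j$ is appended because the $h$-gram $x$ is missing from $S$, and that $1<j<m-1$. We show that $B_j$ and $B_{j+1}$ together have more than $q/2$ fresh windows.

Let $i$ be the first window of $T$ that contains $x$. It is fresh, so it belongs to a block by Lemma~\ref{lem:kept}(ii). That block is not before $B_j$, since the $h$-grams of earlier blocks are already in $S$. It is not after $B_j$, since some window of $B_j$ contains $x$. So window $i$ belongs to $B_j$, and $i>0$ because window $0$ belongs to $B_1$. As no earlier window contains $x$, the first occurrence of $x$ in $T$ is the suffix of window $i$.

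Consider the windows $i,i+1,\ldots,i+q-h$, as far as they exist. Each contains this first occurrence, so each is fresh: an earlier copy of the window would give an earlier occurrence of $x$. They are therefore consecutive kept windows. There are at most $q$ of them, so they belong to $B_j$ and $B_{j+1}$. Since $j+1<m$, none of them is the last window of $T$, and so all $q-h+1>q/2$ of them exist.

Each fresh window is counted in this way for at most two values of $j$. Including the three excluded values of $j$, at most $4\kq/q+3$ blocks are appended, and each has length less than $2q$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:correct} the algorithm always produces a correct profile, and $\kq\leq N-\alpha$ by Lemma~\ref{lem:kept}(ii). A block $B$ costs at most two scans by Lemma~\ref{lem:names}, at most $|B|$ appended characters, and at most $|B|$ counter updates. By Lemmas~\ref{lem:dawg} and~\ref{lem:blocks}, the total expected time is $O(N-\alpha)$. Generating and scanning the blocks takes $O(n+q)$ space, the automaton takes $O(q+\kq)$ space by Lemma~\ref{lem:size}, and the counters take $O(\kq)$ space.\hfill$\Box$

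\end{document}
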